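\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\begin{document}

\title{\Large\bf A Short Proof of the Global Heat Kernel Estimates\\
for Relativistic Stable Processes in Exterior Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim and Song obtained two-sided estimates, valid for all times and uniform in the mass $m\in(0,M]$, for the Dirichlet heat kernel of $m-(m^{2/\alpha}-\Delta)^{\alpha/2}$ in exterior $C^{1,1}$ open sets in dimension $d\ge3$. We give a short proof of their theorem. The interior lower bound, which is the main difficulty, is proved for Brownian motion by the reflection principle and then averaged over the subordinator. The only heat kernel estimates that we quote are those for bounded time intervals.
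\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,2)$. For $m>0$, let $X^m$ be the relativistic $\alpha$-stable process in $\R^d$ with mass $m$, that is, the L\'evy process with
\begin{equation}\label{e:ch}
\E\, e^{i\xi\cdot(X^m_t-X^m_0)}=\exp\Big(-t\big((|\xi|^2+m^{2/\alpha})^{\alpha/2}-m\big)\Big),\qquad \xi\in\R^d .
\end{equation}
Its transition density is a function of $t$ and $r=|x-y|$, which we write as $p^m(t,r)$. For an open set $D$, let $\delta_D(x)$ be the distance from $x$ to $D^c$, and let $p^m_D(t,x,y)$ be the transition density of $X^m$ killed on leaving $D$. This kernel is continuous and symmetric, has the semigroup property, and is at most $p^m(t,|x-y|)$.

We call $D$ an exterior open set if $D^c$ is compact. We say that $D$ is $C^{1,1}$ with characteristics $(r_0,\Lambda_0)$ if the following holds for each $z\in\partial D$. In suitable orthonormal coordinates centered at $z$, the set $D\cap B(z,r_0)$ is the part of $B(z,r_0)$ above the graph of a function $f$ such that $f(0)=0$, $\nabla f(0)=0$, and $\nabla f$ is bounded by $\Lambda_0$ and $\Lambda_0$-Lipschitz. The set $D$ need not be connected.

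For bounded times, the kernels $p^m$ and $p^m_D$ were estimated by Chen, Kim and Song in \cite[Theorems 4.1 and 1.1(i)]{CKS1}. We record their result in the form given in \cite[Remark 1.2(iv)]{CKS1}. Put
$$
\phi(r):=e^{-r}\big(1+r^{(d+\alpha-1)/2}\big).
$$

\begin{thm}\label{t:small}
Let $M,T>0$. The following estimates hold for all $m\in(0,M]$ and $t\in(0,T]$.
\begin{description}
\item{\rm (i)} There is $c=c(d,\alpha,M,T)>1$ such that for $r\ge0$,
$$
c^{-1}\Big(t^{-d/\alpha}\wedge\frac{t\phi(m^{1/\alpha}r)}{r^{d+\alpha}}\Big)\le p^m(t,r)\le
c\,\Big(t^{-d/\alpha}\wedge\frac{t\phi(m^{1/\alpha}r)}{r^{d+\alpha}}\Big).
$$
\item{\rm (ii)} If $D$ is a $C^{1,1}$ open set with characteristics $(r_0,\Lambda_0)$, there is $c=c(d,\alpha,M,T,r_0,\Lambda_0)>1$ such that for $x,y\in D$,
$$
c^{-1}p^m(t,|x-y|)\le
\frac{p^m_D(t,x,y)}{\big(1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\big)\big(1\wedge\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\big)}
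\le c\,p^m(t,|x-y|/16).
$$
\end{description}
\end{thm}

In unbounded sets, the behavior for large times depends on the shape of $D$ at infinity. Exterior sets were treated by Grigor'yan and Saloff-Coste \cite{GS} and Zhang \cite{Z} for Brownian motion, by Chen and Tokle \cite{CT} for symmetric stable processes, and by Chen, Kim and Song \cite{CKS2} for $X^m$. To state the last result, define for $m,b,c>0$
$$
\Psi_c(t,r)=\Psi_{d,\alpha,m,b,c}(t,r):=
\begin{cases}
\displaystyle t^{-d/\alpha}\wedge\frac{t\,\phi(c^{-1}m^{1/\alpha}r)}{r^{d+\alpha}}, & t\le b/m,\\[3mm]
\displaystyle m^{d/\alpha-d/2}\,t^{-d/2}\exp\Big(-c^{-1}\Big(m^{1/\alpha}r\wedge m^{2/\alpha-1}\frac{r^2}{t}\Big)\Big), & t>b/m,
\end{cases}
$$
and set
$$
h_t(x):=\Big(1\wedge\frac{\delta_D(x)}{1\wedge t^{1/\alpha}}\Big)^{\alpha/2}.
$$
The purpose of this paper is to give a simple proof of the following theorem, which is \cite[Theorem 1.2]{CKS2}.

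\begin{thm}\label{t:main}
Let $d\ge3$, $\alpha\in(0,2)$ and $M,b,R>0$. Let $D\subset\R^d$ be an exterior $C^{1,1}$ open set with characteristics $(r_0,\Lambda_0)$ and $D^c\subset B(0,R)$. There are $c_1,c_2>1$, depending only on $d,\alpha,M,b,r_0,\Lambda_0$ and $R$, such that for all $m\in(0,M]$, $t>0$ and $x,y\in D$,
$$
c_1^{-1}\,h_t(x)h_t(y)\,\Psi_{1/c_2}(t,|x-y|)\le p^m_D(t,x,y)\le c_1\,h_t(x)h_t(y)\,\Psi_{c_2}(t,|x-y|).
$$
\end{thm}

The difficult part is the lower bound for large $t$. In \cite{CKS2} it takes up Sections 3--5. Besides Theorem \ref{t:small}, the proof there uses a uniform parabolic Harnack inequality, the L\'evy system, a chaining argument, Green function estimates for $X^m$, and large time estimates from \cite{CKK}. The ranges $t\le b/m$ and $t>b/m$ are handled by separate arguments. K.-Y. Kim \cite{K} followed the same plan for a wider class of jump processes, which need not be subordinate Brownian motions and which our method does not cover. Bogdan, Grzywny and Ryznar \cite{BGR} treated exterior sets for unimodal L\'evy processes under global scaling conditions. These conditions exclude $X^m$, whose exponent is quadratic at the origin.

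Our proof rests on the following observation. Consider, for Brownian motion and two points well away from a ball, the statement that killing on the ball costs only a constant factor and a fixed dilation of $|x-y|$. This statement holds at all times with the same constants, and it is linear in the kernels. It therefore survives any independent time change. It passes to $X^m$ for all $m$ and $t$ at once, with constants depending only on $d$, and none of the additional tools listed above is needed.

Several ingredients come from earlier work. The comparison between killed subordinate and subordinate killed Brownian motion was studied by Song and Vondra\v cek \cite{SV}. It was used for Green functions of $X^m$ in \cite{GR}, and for small time lower bounds on heat kernels in \cite[Section 2]{CKS3}. Lemmas \ref{l:free} and \ref{l:BM} below are known from \cite{CKK} and \cite{GS} respectively, and we give short direct proofs of both. From \cite{CKS2}, which builds on \cite{CT}, we take the argument for the upper bound and two devices: subtracting the probability of ever hitting the ball, and moving $x$ and $y$ outward by a common vector.

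Section \ref{s:2} deals with the kernel in the whole space and ends with the upper bound in Theorem \ref{t:main}. The interior lower bound is proved in Section \ref{s:3} and is extended to the boundary in Section \ref{s:4}.

Throughout, $\mu:=m^{1/\alpha}$, $a\wedge b:=\min\{a,b\}$ and $a\vee b:=\max\{a,b\}$. The letters $c,c',c_1,c_2,\dots$ denote positive constants whose values may change between occurrences. They depend only on the parameters listed in the statement being proved, and in particular not on $m$, $t$ or the space variables. We write $f\asymp g$ if $c^{-1}g\le f\le cg$.

\section{Whole space estimates and the upper bound}\label{s:2}

Let $W$ be Brownian motion in $\R^d$ with generator $\Delta$. Its transition density is $g(s,|x-y|)$, where
$$
g(s,r):=(4\pi s)^{-d/2}e^{-r^2/(4s)}.
$$
Let $S$ be an independent subordinator such that $\P(S_t\in ds)$ is $e^{mt-\mu^2s}$ times the law of the standard $\alpha/2$-stable subordinator at time $t$. Then $S_t>0$ almost surely for $t>0$, and
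$$
\E\, e^{-\lambda S_t}=\exp\Big(-t\big((\lambda+\mu^2)^{\alpha/2}-m\big)\Big),\qquad\lambda\ge-\mu^2 .
$$
By \eqref{e:ch} we may take $X^m_t=W_{S_t}$, and
\begin{equation}\label{e:sub}
p^m(t,r)=\E\, g(S_t,r),\qquad p^m(t,r)=\mu^d\,p^1(mt,\mu r).
\end{equation}
In particular, $p^m(t,r)$ is continuous and decreasing in $r$.

The next lemma is contained in \cite[Theorem 1.2]{CKK}. We prove it so that no large time estimate is taken on trust.

\begin{lemma}\label{l:free}
For every $a>0$ there is $c=c(d,\alpha,a)>1$ such that for $t\ge a$ and $r\ge0$,
$$
c^{-1}t^{-d/2}e^{-c\,(r\wedge (r^2/t))}\le p^1(t,r)\le c\,t^{-d/2}e^{-(r\wedge(r^2/t))/8}.
$$
\end{lemma}

\pf Take $m=1$ and put $\psi(\lambda):=(1+\lambda)^{\alpha/2}-1$. Then $\E S_t=t\psi'(0)=\alpha t/2$. Since $\psi(\lambda)\ge c\,(\lambda\wedge\lambda^{\alpha/2})$ for $\lambda\ge0$, we have for $t\ge a$
$$
\int_{\R^d}e^{-t\psi(|\xi|^2)}d\xi\le c\,t^{-d/2},\qquad
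\E[1/S_t]=\int_0^\infty e^{-t\psi(\lambda)}d\lambda\le c/t .
$$

For the upper bound, let $\theta:=\frac14(1\wedge\frac rt)$. The inequality $r^2/(4s)\ge\theta r-\theta^2s$ gives
$$
g(s,r)\le e^{-\theta r}(2\pi)^{-d}\int_{\R^d}e^{-s(|\xi|^2-\theta^2)}d\xi .
$$
Put $s=S_t$ and take expectations. As $\psi'\le2$ on $[-\frac12,\infty)$ and $2t\theta\le r/2$,
$$
p^1(t,r)\le e^{-\theta r}\int_{\R^d}e^{-t\psi(|\xi|^2-\theta^2)}d\xi
\le c\,t^{-d/2}e^{-\theta r+2t\theta^2}\le c\,t^{-d/2}e^{-\theta r/2}.
$$

For the lower bound, Jensen's inequality, applied to $\exp$ and then to $\log$, gives
$$
p^1(t,r)\ge\exp\big(\E\log g(S_t,r)\big)\ge(4\pi\E S_t)^{-d/2}e^{-r^2\E[1/S_t]/4}\ge c\,t^{-d/2}e^{-c'r^2/t}.
$$
This settles the case $r\le t$. Let $r>t$. Since $\E_0|X^1_{t-a/2}|^2=2d\,\E S_{t-a/2}\le 2dt$, we have $\P_0(|X^1_{t-a/2}|\le2\sqrt{dt})\ge\frac12$. Also $\sqrt t\le r/\sqrt a$. By the semigroup property and Theorem \ref{t:small}(i) at time $a/2$,
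$$
p^1(t,r)\ge\tfrac12\,p^1\big(a/2,\,r+2\sqrt{dt}\,\big)\ge c\,e^{-c'r}\ge c\,a^{d/2}\,t^{-d/2}e^{-c'r}.
$$
\qed

We next compare $p^m$ with $\Psi$, allowing for the changes of time and distance that occur later.

\begin{prop}\label{p:psi}
Let $M,b>0$. There are $c_1,c_2>1$, depending only on $d,\alpha,M$ and $b$, such that
$$
c_1^{-1}\Psi_{1/c_2}(t,r)\le p^m(s,\rho)\le c_1\Psi_{c_2}(t,r)
$$
whenever $m\in(0,M]$, $t>0$, $r\ge0$, $t/3\le s\le t$ and $r/16\le\rho\le3r+6(1\wedge t^{1/\alpha})$.
\end{prop}

\pf Suppose first that $mt\le b$. For each fixed $k>0$,
\begin{equation}\label{e:min}
t^{-d/\alpha}\wedge\frac{t\phi(k\mu u)}{u^{d+\alpha}}\asymp\frac{t\phi(k\mu u)}{(t^{1/\alpha}+u)^{d+\alpha}},\qquad u\ge0,
\end{equation}
because $\phi$ is bounded and $\phi(k\mu u)\asymp1$ when $u\le t^{1/\alpha}$. Apply Theorem \ref{t:small}(i) with mass $1$ and $T=b$, and rescale by \eqref{e:sub}. Using \eqref{e:min}, $s\asymp t$ and $t^{1/\alpha}+\rho\asymp t^{1/\alpha}+r$, we get
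$$
p^m(s,\rho)\asymp\frac{t\phi(\mu\rho)}{(t^{1/\alpha}+r)^{d+\alpha}} .
$$
Now $e^{-u}\le\phi(u)\le c\,e^{-u/2}$ and $\mu r/16\le\mu\rho\le3\mu r+6M^{1/\alpha}$. Hence
$$
c^{-1}\phi(c_2\mu r)\le\phi(\mu\rho)\le c\,\phi(\mu r/c_2)\qquad\hbox{for any }c_2\ge32 .
$$
By \eqref{e:min}, the assertion holds in this case for any fixed $c_2\ge32$.

Suppose now that $mt>b$, and let $\eta(u):=\mu u\wedge\frac{(\mu u)^2}{mt}$. Then $\Psi_c(t,r)=\mu^d(mt)^{-d/2}e^{-\eta(r)/c}$. Lemma \ref{l:free} with $a=b/3$, together with \eqref{e:sub} and $s\asymp t$, gives
$$
c^{-1}\mu^d(mt)^{-d/2}e^{-c\,\eta(\rho)}\le p^m(s,\rho)\le c\,\mu^d(mt)^{-d/2}e^{-\eta(\rho)/8}.
$$
The function $\eta$ is increasing, and $\eta(ku)\le k^2\eta(u)$ for $k\ge1$. Since $r/16\le\rho\le(6r)\vee12$,
$$
\eta(r)/256\le\eta(\rho)\le36\,\eta(r)+12M^{1/\alpha}.
$$
So the assertion holds in this case for all sufficiently large $c_2$.
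\qed

For $t\le3$ we have $h_t(x)\asymp1\wedge(\delta_D(x)^{\alpha/2}/\sqrt t)$. Both bounds in Theorem \ref{t:main} then follow from Theorem \ref{t:small}(ii) and Proposition \ref{p:psi}. It remains to treat $t\ge3$, where $h_t=h_1$. For such $t$ we will use the identity
\begin{equation}\label{e:CK}
p^m_D(t,x,y)=\int_D\int_Dp^m_D(1,x,z)\,p^m_D(t-2,z,w)\,p^m_D(1,w,y)\,dz\,dw .
\end{equation}

\medskip\noindent{\bf Proof of the upper bound in Theorem \ref{t:main}.}
Let $t\ge3$. Bound the outer factors in \eqref{e:CK} by Theorem \ref{t:small}(ii), and the middle factor by $p^m(t-2,|z-w|/16)$. By a change of variables and the semigroup property,
\begin{align*}
p^m_D(t,x,y)&\le c\,h_1(x)h_1(y)\int_{\R^d}\int_{\R^d}
p^m\big(1,\tfrac{|x-z|}{16}\big)\,p^m\big(t-2,\tfrac{|z-w|}{16}\big)\,p^m\big(1,\tfrac{|w-y|}{16}\big)\,dz\,dw\\
&=16^{2d}c\,h_1(x)h_1(y)\,p^m(t,|x-y|/16).
\end{align*}
Now apply Proposition \ref{p:psi}.
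\qed

\section{Lower bound estimates away from the obstacle}\label{s:3}

From now on $d\ge3$. For an open set $V$, let $\tau^W_V$ be the exit time of $W$ from $V$, and let $g_V(s,x,y)$ be the transition density of $W$ killed at that time. Fix $R>0$ and a unit vector $v$, and put
$$
U:=\{z:|z|>R\},\qquad H:=\{z:z\cdot v>R\}\subset U .
$$
We need two classical formulas, the probability of hitting a ball and the reflection principle:
\begin{align}
\P_x(\tau^W_U<\infty)&=(R/|x|)^{d-2},& x&\in U,\label{e:hit}\\
g_H(s,z,w)&=g(s,|z-w|)\big(1-e^{-\delta_H(z)\delta_H(w)/s}\big),& z,w&\in H.\label{e:refl}
\end{align}
Define
$$
\kappa:=\P_0\big(W_1\in B(2v,1)\big),\qquad L:=(2/\kappa)^{1/(d-2)}>1 .
$$
Both numbers depend only on $d$.

\begin{lemma}\label{l:BM}
There is $C_0=C_0(d)>0$ such that if $x\cdot v>LR$ and $y\cdot v>LR$, then
$$
g_U(s,x,y)\ge C_0\,g(s,3|x-y|)\qquad\hbox{for all }s>0 .
$$
\end{lemma}

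\pf Let $u:=s/3$, $K_x:=B(x+2\sqrt u\,v,\sqrt u)$ and $K_y:=B(y+2\sqrt u\,v,\sqrt u)$. By Brownian scaling and \eqref{e:hit},
$$
\int_{K_x}g_U(u,x,z)\,dz\ge\P_x(W_u\in K_x)-\P_x(\tau^W_U<\infty)\ge\kappa-L^{2-d}=\kappa/2 .
$$
The same holds with $y$ in place of $x$.

Any $z\in K_x$ and $w\in K_y$ lie in $H$, at distance at least $\sqrt u$ from $\partial H$. They also satisfy $|z-w|^2\le(|x-y|+2\sqrt u)^2\le2|x-y|^2+8u$. So by \eqref{e:refl},
$$
g_U(u,z,w)\ge g_H(u,z,w)\ge c\,(4\pi u)^{-d/2}e^{-|x-y|^2/(2u)}\ge c\,g(s,3|x-y|),
$$
where $c=(1-e^{-1})e^{-2}$. By the semigroup property and symmetry,
$$
g_U(s,x,y)\ge\int_{K_y}\int_{K_x}g_U(u,x,z)\,g_U(u,z,w)\,g_U(u,w,y)\,dz\,dw\ge(\kappa/2)^2c\,g(s,3|x-y|).
$$
\qed

\begin{prop}\label{p:int}
Let $D$ be an open set with $D^c\subset B(0,R)$. If $x\cdot v>LR$ and $y\cdot v>LR$, then
$$
p^m_D(t,x,y)\ge C_0\,p^m(t,3|x-y|)\qquad\hbox{for all }m>0\hbox{ and }t>0 .
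$$
\end{prop}

\pf On the event $\{S_t<\tau^W_U\}$, the process $X^m=W_S$ stays in $U\subset D$ during $[0,t]$. By the right continuity of $S$, it stays there a little longer, so it has not been killed by time $t$. Let $A$ be a Borel subset of $\{z:z\cdot v>LR\}$. By the independence of $W$ and $S$, Lemma \ref{l:BM} and \eqref{e:sub},
\begin{align*}
\int_Ap^m_D(t,x,z)\,dz&\ge\P_x\big(W_{S_t}\in A,\ S_t<\tau^W_U\big)\\
&=\int_A\E\, g_U(S_t,x,z)\,dz\ \ge\ C_0\int_Ap^m(t,3|x-z|)\,dz .
\end{align*}
The first and last integrands are continuous in $z$, so the inequality between them holds pointwise.
\qed

\section{Lower bound estimates up to the boundary}\label{s:4}

\noindent{\bf Proof of the lower bound in Theorem \ref{t:main}.}
Let $t\ge3$, $m\in(0,M]$ and $x,y\in D$. Since $d\ge3$, there is a unit vector $v$ orthogonal to both $x$ and $y$. Put
$$
\ell:=LR+2,\qquad B_x:=B(x+\ell v,1),\qquad B_y:=B(y+\ell v,1).
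$$
Let $z\in B_x$ and $w\in B_y$. Then $z\cdot v>LR+1$, and so $z\in D$ and $\delta_D(z)\ge1$. Moreover $|x-z|\le\ell+1$. Theorem \ref{t:small} at time $1$ gives
$$
p^m_D(1,x,z)\ge c\,h_1(x)\,p^m(1,\ell+1)\ge c'\,h_1(x).
$$
Here $c'$ does not depend on $m$, because $\phi(\mu(\ell+1))\ge e^{-M^{1/\alpha}(\ell+1)}$. In the same way, $w\cdot v>LR+1$ and $p^m_D(1,w,y)\ge c'\,h_1(y)$.

Since $|z-w|\le|x-y|+2$, Proposition \ref{p:int} gives
$$
p^m_D(t-2,z,w)\ge C_0\,p^m(t-2,\,3|x-y|+6).
$$
Restricting the integral in \eqref{e:CK} to $z\in B_x$ and $w\in B_y$, we obtain
$$
p^m_D(t,x,y)\ge c\,h_1(x)h_1(y)\,p^m(t-2,\,3|x-y|+6).
$$
Finally, $t/3\le t-2\le t$ and $1\wedge t^{1/\alpha}=1$. By Proposition \ref{p:psi}, the last factor is therefore at least $c_1^{-1}\Psi_{1/c_2}(t,|x-y|)$. This proves the lower bound, and with it Theorem \ref{t:main}.
\qed

\end{document}
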